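\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Menus for equitable rent division on a budget}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Velez on rent division with soft budgets: when the penalties that agents may report for exceeding their budgets are bounded, every envy-free mechanism implements the true envy-free set in limit Nash equilibrium. The reports of the other agents confront each agent with a menu of rents. A sorting argument shows that if she pays nearly the menu rent for her own room, then all rents are nearly those of the menu. The only result we take from the literature is that envy-free allocations exist. Menus also give a short proof that the bound is necessary.
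\end{abstract}

\section{Introduction}\label{Sec:Intro}

We revisit the manipulation of mechanisms that divide the rooms and the rent of a house so that, according to the reports, nobody would rather have somebody else's room and payment \citep{Foley}. \citet{Velez19,Velez23} lets each roommate report room values, a soft budget, and a penalty rate on payments above the budget. His main theorem says that if the admissible rates are bounded, the limit Nash equilibrium outcomes of any such mechanism are precisely the allocations that are envy-free for the true preferences.\footnote{For quasi-linear reports the result is due to \citet{Velez15,Velez18}. Our numbered references and our description of the earlier proof follow the arXiv version, \citet{Velez19}.} Our purpose is to prove this theorem simply.

The hard part is to show that an envious agent has a deviation whose gain does not vanish along a sequence of reports. Velez constructs the deviation in stages. He splits the agents into two groups, shifts rent from one to the other along continuous monotone selections from their envy-free sets, and regroups whenever a new indifference appears. He measures the progress of each stage by following the reassignment of rooms, and turns the final allocation into a report, case by case, by means of the maximal manipulation theorem of \citet{AES14a,AES14b} and \citet{FW}.

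We replace this construction with one comparison of two vectors of rents. The first is the vector that the mechanism selects. The second, which we call an agent's \textit{menu}, is a division of the rent at which every group of the other agents demands more rooms than it has members. A menu is read off an envy-free allocation in a replica of the house. We sort the rooms by the excess of their actual rent over their menu rent, and find that the largest excess is at most a constant times the excess on the agent's own room. This inequality implies that she can obtain any room at almost its menu rent, and also that in an approximate equilibrium the actual rents are almost those of her menu. Hence she has no envy in the limit. The argument needs no paths of allocations, no subeconomies, and no earlier result on manipulation.

Several ingredients have precedents. Menus are the rent divisions that accommodate a ``secretive'' roommate, whose existence is known \citep{Asada,Frick,ABR,SH}.\footnote{We include a five-line proof. Its count is an integer version of the one in \citet{SH}, who builds on \citet{MS}. Making copies of rooms is a familiar reduction, which \citet{SH} credits to \citet{Ghodsi}.} They correspond to the linked allocations of \citet{AES14a}, and the fact that they delimit what an agent can obtain is a form of the maximal manipulation theorem, which we derive along the way. The revealed preference estimate in each step of our sorting argument is of the kind used by \citet[Lemma 6]{Velez19}, and the reports with which we sustain envy-free allocations are his. What we add is the uniform comparison with the menu (Lemma~\ref{Lem:key}) and the deduction of the theorem from it.

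Sec.~\ref{Sec:Model} fixes notation and Sec.~\ref{Sec:Budgets} describes the admissible reports. Sec.~\ref{Sec:Incentives} states the results and explains how they fit together. Sec.~\ref{Sec:Discussion} concludes. The proofs are in the Appendix.

\section{Model}\label{Sec:Model}

There are $n\geq2$ agents, $N\equiv\{1,\dots,n\}$, a set $A$ of $n$ rooms, and a total rent $m\in\R$. The allotment $(x,a)\in\R\times A$ stands for occupying room $a$ and paying $x$, which may be negative. The domain $\Ucal$ consists of the utility functions on $\R\times A$ that are continuous and strictly decreasing in the payment, and for which any allotment is indifferent to some allotment with any given room.

A \textit{rent division} is a vector $r\in\R^A$ whose coordinates sum to $m$. An agent with utility $u_i$ \textit{demands} room $a$ at $r$ if $u_i(r_a,a)\geq u_i(r_b,b)$ for each $b\in A$. An \textit{allocation} $(r,\sigma)$ consists of a rent division and a bijection $\sigma:N\to A$. It is \textit{envy-free} for $u\in\Ucal^N$ if each $i$ demands $\sigma(i)$ at $r$. We write $F(u)$ for the set of such allocations. We use the following special case of the classical existence theorem.

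\begin{theorem}[\citealp{Svensson,ADG}]\label{Th:exist}
Consider any finite number of agents, equally many rooms, and any total rent. If each agent's utility for each room is a continuous, strictly decreasing function of the payment that maps $\R$ onto $\R$, then an envy-free allocation exists.
\end{theorem}

Given a domain of reports $\Dcal\subseteq\Ucal$, an \textit{envy-free social choice function} (scf) selects an allocation $g(v)\in F(v)$ for each $v\in\Dcal^N$. True utilities $u\in\Ucal^N$, which need not lie in $\Dcal^N$, then define a game $(N,\Dcal^N,g,u)$ in which each agent evaluates an allocation by her own allotment. A profile $v\in\Dcal^N$ is an \textit{$\varepsilon$-equilibrium} if $u_i(g(v_{-i},v_i'))\leq u_i(g(v))+\varepsilon$ for all $i\in N$ and $v_i'\in\Dcal$. We call $z$ a \textit{limit Nash equilibrium outcome} if there are $\varepsilon_k$-equilibria $v^k$ with $\varepsilon_k\to0$ and $g(v^k)\to z$. Convergence means that the rents converge and the assignment of rooms is eventually that of $z$.

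\section{Soft budgets in rent division}\label{Sec:Budgets}

The following reports are the subject of Velez's theorem.

\begin{definition}
For $0\in R\subseteq\R_+$, the domain $\Bcal(R)$ consists of the functions
\[v_i(x,a)=w_a-x-\rho\max\{0,x-\beta\}\]
with values $w\in\R^A$, budget $\beta\geq0$, and penalty rate $\rho\in R$. The quasi-linear domain is $\Qcal\equiv\Bcal(\{0\})$.
\end{definition}

The functional form matters only through the bounds it places on the marginal disutility of rent. For $K\geq1$, let $\Lcal(K)$ be the set of $v_i\in\Ucal$ such that
\begin{equation}\label{Eq:slope}
y-x\leq v_i(x,a)-v_i(y,a)\leq K(y-x)\qquad\text{for all }a\in A\text{ and }x\leq y.
\end{equation}
These functions satisfy the hypothesis of Theorem~\ref{Th:exist}. If $R$ is bounded, then $\Qcal\subseteq\Bcal(R)\subseteq\Lcal(1+\sup R)$.

\section{The incentives of bounded penalties}\label{Sec:Incentives}

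With unbounded penalties, manipulation can destroy efficiency. It then destroys no-envy too, since envy-free allocations are efficient \citep{Svensson}.

\begin{proposition}[\citealp{Velez19}, Proposition 1]\label{Prop:neg}
For $n\geq3$ there exist $u\in\Qcal^N$ and an envy-free scf $g$ on $\Bcal(\R_+)^N$ such that, whenever $R$ is unbounded, $(N,\Bcal(R)^N,g,u)$ has a limit Nash equilibrium outcome that is neither envy-free nor Pareto efficient for $u$.
\end{proposition}

The main theorem says that any bound rules this out.

\begin{theorem}[\citealp{Velez19}, Theorem 2]\label{Th:main}
Suppose that $0\in R\subseteq\R_+$ and $R$ is bounded. For every envy-free scf $g$ on $\Bcal(R)^N$ and every $u\in\Ucal^N$, an allocation is a limit Nash equilibrium outcome of $(N,\Bcal(R)^N,g,u)$ if and only if it belongs to $F(u)$.
\end{theorem}

We obtain both results by summarizing the reports of an agent's roommates in a single rent division.

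\begin{definition}
A rent division $p$ is a \textbf{menu} for agent $i$ at $v_{-i}$ if, for each nonempty $J\subseteq N\setminus\{i\}$, there are more than $|J|$ rooms that some member of $J$ demands at $p$ according to her report.
\end{definition}

\begin{lemma}\label{Lem:menu}
Agent $i$ has a menu at each $v_{-i}\in\Lcal(K)^{N\setminus\{i\}}$.
\end{lemma}

The next lemma is the heart of the proof. Whatever agent $i$ reports, she pays at least the menu rent for her room, and her overpayment controls everybody else's. The reason is that among any $k$ other agents, one would be content, at menu rents, with a room that none of the $k$ occupies. If all $k$ overpay, she stays where she is only because that room is overpriced too.

\begin{lemma}\label{Lem:key}
Let $p$ be a menu for $i$ at $v_{-i}\in\Lcal(K)^{N\setminus\{i\}}$. For each $v_i\in\Ucal$ and each $(r,\sigma)\in F(v_{-i},v_i)$,
\[0\leq\max_{a\in A}\,(r_a-p_a)\leq K^{n-1}\left(r_{\sigma(i)}-p_{\sigma(i)}\right).\]
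\end{lemma}

A first consequence is that the agent can order from her menu. She reports that at menu rents she is indifferent among all rooms, except for a slight preference for $b$. Giving her another room would then require a discount from the menu, which Lemma~\ref{Lem:key} forbids.

\begin{lemma}\label{Lem:order}
Let $p$ be a menu for $i$ at $v_{-i}\in\Lcal(K)^{N\setminus\{i\}}$. For each $b\in A$ and $\delta>0$ there is $v_i\in\Qcal$ such that each allocation in $F(v_{-i},v_i)$ gives agent $i$ room $b$ at a rent of at most $p_b+\delta$.
\end{lemma}

In an approximate equilibrium, therefore, the agent overpays little for her own room. By Lemma~\ref{Lem:key}, all rents are then close to her menu. So she could have had nearly the allotment of any roommate, and she cannot envy that roommate by much.

\begin{lemma}\label{Lem:onlyif}
If $\Qcal\subseteq\Dcal\subseteq\Lcal(K)$, $g$ is an envy-free scf on $\Dcal^N$, and $u\in\Ucal^N$, then $F(u)$ contains all limit Nash equilibrium outcomes of $(N,\Dcal^N,g,u)$.
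\end{lemma}

The reverse inclusion needs neither menus nor a bound. If each agent reports a slight preference for her own room at the target rents, no deviator can raise the payments of the others by much. Since the total is fixed, she cannot obtain much of a discount.

\begin{lemma}\label{Lem:if}
If $\Qcal\subseteq\Dcal\subseteq\Ucal$, $g$ is an envy-free scf on $\Dcal^N$, and $u\in\Ucal^N$, then all elements of $F(u)$ are limit Nash equilibrium outcomes of $(N,\Dcal^N,g,u)$.
\end{lemma}

Theorem~\ref{Th:main} is the case $\Dcal=\Bcal(R)$, $K=1+\sup R$ of Lemmas~\ref{Lem:onlyif} and~\ref{Lem:if}.

\section{Discussion and concluding remarks}\label{Sec:Discussion}

Our proof bypasses the Strong Manipulation Theorem, which is the main technical step in \citet[Theorem 3]{Velez19}. That result also follows from our lemmas. Let $v\in\Lcal(K)^N$ and $(r,\mu)\in F(v)$, let $p$ be a menu for $i$ at $v_{-i}$, and write $a\equiv\mu(i)$. For each room $b$, Lemma~\ref{Lem:key} gives
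\[p_b-r_b=\sum_{c\neq b}(r_c-p_c)\leq(n-1)K^{n-1}(r_a-p_a).\]
Put $\omega_1\equiv1/(2nK^{n-1})$ and $\omega_2\equiv1/2$. Then for each $\eta>0$, either $p_a<r_a-\omega_1\eta$ or $p_b<r_b+\omega_2\eta$. By Lemma~\ref{Lem:order}, agent $i$ has a quasi-linear report that secures either her own room with a rebate of at least $\omega_1\eta$, or room $b$ with a surcharge of at most $\omega_2\eta$. Velez's statement is the case in which she envies the occupant of $b$ and $\eta$ is the surcharge that would remove her envy.

The proof also locates the role of the bound. Menus exist, and describe what each agent can obtain, at every profile in $\Bcal(\R_+)^N$, because each single profile satisfies~(\ref{Eq:slope}) for some $K$. A common $K$ is needed only to conclude, along a sequence of profiles, that all rents approach an agent's menu when her own rent does. In our example for Proposition~\ref{Prop:neg}, this is the step that fails.

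\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lem:menu}]
Form an economy with $n$ copies of each agent $j\neq i$, $n-1$ copies of each room, and total rent $(n-1)m$. It has $n(n-1)$ agents and as many rooms, so by Theorem~\ref{Th:exist} it has an envy-free allocation. All copies of a room $a$ have the same rent $p_a$, for otherwise the occupant of a dearer copy would be envious. Thus $p$ is a rent division, and each copy of $j$ occupies a copy of a room that $j$ demands at $p$. A nonempty group $J$ has $n|J|$ copies, while $|J|$ rooms have only $(n-1)|J|$ copies. Hence $J$ demands more than $|J|$ rooms.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:key}]
Let $d\equiv r-p$ and number the rooms so that $d_1\geq\dots\geq d_n$. These numbers sum to zero. So either $d=0$, and we are done, or $d_1>0$. In the latter case it suffices to show that
\[k<\sigma(i)\text{ and }d_k>0\quad\Longrightarrow\quad d_k\leq Kd_{k+1},\]
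because induction then gives $0<d_1\leq K^{\sigma(i)-1}d_{\sigma(i)}\leq K^{n-1}d_{\sigma(i)}$.

Since $k<\sigma(i)$, the $k$ occupants of rooms $1,\dots,k$ do not include $i$. Since $p$ is a menu, one of them, say $j$, demands at $p$ a room $b>k$. At $r$ she demands her own room $a\equiv\sigma(j)\leq k$. Thus $v_j(p_a,a)\leq v_j(p_b,b)$ and $v_j(r_a,a)\geq v_j(r_b,b)$. Together with~(\ref{Eq:slope}), this yields
\[0<d_k\leq d_a\leq v_j(p_a,a)-v_j(r_a,a)\leq v_j(p_b,b)-v_j(r_b,b).\]
In particular $r_b>p_b$. By~(\ref{Eq:slope}) again, the last expression is at most $Kd_b\leq Kd_{k+1}$.
\end{proof}

One family of reports serves for both Lemma~\ref{Lem:order} and Lemma~\ref{Lem:if}. For a rent division $p$, a room $b$, and $\delta>0$, define $q^{p,b,\delta}\in\Qcal$ by
\[q^{p,b,\delta}(x,a)\equiv p_a-x+\delta\one\{a=b\}.\]
At any rent division $t$, the average of $q^{p,b,\delta}(t_a,a)$ over the rooms is $\delta/n>0$. A demanded room therefore has positive utility. That is,
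\begin{equation}\label{Eq:q}
\text{if $q^{p,b,\delta}$ demands $c$ at $t$, then}\quad t_c<p_c+\delta\one\{c=b\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lem:order}]
Let $v_i\equiv q^{p,b,\delta}$, $(t,\sigma)\in F(v_{-i},v_i)$, and $c\equiv\sigma(i)$. By Lemma~\ref{Lem:key} and~(\ref{Eq:q}), $p_c\leq t_c<p_c+\delta\one\{c=b\}$. Hence $c=b$ and $t_b<p_b+\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:onlyif}]
Let $v^k$ be $\varepsilon_k$-equilibria with $\varepsilon_k\to0$, $g(v^k)=(r^k,\mu)$, and $r^k\to r$. Fix $i\in N$, write $a\equiv\mu(i)$, and use Lemma~\ref{Lem:menu} to choose a menu $p^k$ for $i$ at $v^k_{-i}$. The deviations in Lemma~\ref{Lem:order} are admissible and gain at most $\varepsilon_k$. Letting $\delta\to0$, we get
\begin{equation}\label{Eq:eq}
u_i(p^k_b,b)\leq u_i(r^k_a,a)+\varepsilon_k\qquad\text{for each }b\in A.
\end{equation}
If for some $\eta>0$ we had $p^k_a\leq r_a-\eta$ infinitely often, then~(\ref{Eq:eq}) with $b=a$ would give $u_i(r_a-\eta,a)\leq u_i(r_a,a)$, contrary to monotonicity. Thus $\limsup_k(r^k_a-p^k_a)\leq0$. By Lemma~\ref{Lem:key}, the largest coordinate of $r^k-p^k$ tends to zero. The coordinates sum to zero, so they all tend to zero, and $p^k\to r$. Passing to the limit in~(\ref{Eq:eq}) gives $u_i(r_b,b)\leq u_i(r_a,a)$ for each $b\in A$. As $i$ was arbitrary, $(r,\mu)\in F(u)$.
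\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:if}]
Let $(r,\mu)\in F(u)$ and $\delta>0$, and let each agent $j$ report $v^\delta_j\equiv q^{r,\mu(j),\delta}$. By~(\ref{Eq:q}), an agent who makes this report and receives room $c$ pays less than $r_c+\delta$, whatever the others report. Since the total rent is fixed, an agent $i$ who faces $v^\delta_{-i}$ and receives room $c$ pays more than $r_c-n\delta$, whatever she reports.

Let $(t,\sigma)\equiv g(v^\delta)$ and $d\equiv t-r$. By the previous paragraph, $|d_c|<n\delta$ for each room $c$. Each $v_j^\delta$ weakly prefers $\sigma(j)$ to $\mu(j)$ at $t$, so
\[d_{\mu(j)}-d_{\sigma(j)}\geq\delta\one\{\sigma(j)\neq\mu(j)\}.\]
The left sides sum to zero over $j$, so $\sigma=\mu$. Hence $g(v^\delta)\to(r,\mu)$ as $\delta\to0$. Moreover, no deviation from $v^\delta$ gains agent $i$ more than
\[\max_{c\in A}u_i(r_c-n\delta,c)-u_i(r_{\mu(i)}+\delta,\mu(i)).\]
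This tends to zero with $\delta$, because $u_i$ is continuous and demands $\mu(i)$ at $r$.
\end{proof}

This completes the proof of Theorem~\ref{Th:main}. The remaining proof is a variant of the example in \citet{Velez19}, verified by exhibiting the menus.

\begin{proof}[Proof of Proposition~\ref{Prop:neg}]
Let $A=\{1,\dots,n\}$. Choose a rent division $r$ with $r_1,r_2\leq-1$ and $r_3,\dots,r_n\geq1$, and let $z$ give each agent $j$ the allotment $(r_j,j)$. Let $g$ select $z$ whenever $z$ is envy-free for the reports, and any envy-free allocation otherwise. The true utilities are $u_j(x,a)\equiv r_a-x$ for $j<n$, and
\[u_n(x,a)\equiv r_a-x+\tfrac12\one\{a=1\}-\tfrac12\one\{a=2\}.\]
Everyone has utility zero at $z$. Exchanging the allotments of agents $1$ and $n$ benefits $n$ and leaves $1$ indifferent, so $z$ is neither envy-free nor efficient for $u$.

Take $\rho\in R$ and let $K\equiv1+\rho$. Agent $n$ reports $v_n(x,a)\equiv r_a-x$. Each $j<n$ reports budget $0$, rate $\rho$, and values $(r_1,r_2,Kr_3,\dots,Kr_n)$, except that agent $1$ adds $1$ to her value for room $1$. Thus $v\in\Lcal(K)^N$, and for $j<n$ and $|y|\leq1$,
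\[v_j(r_a+y,a)=\one\{j=a=1\}-\begin{cases}y&\text{if }a\leq2,\\ Ky&\text{if }a\geq3.\end{cases}\]
In particular $z\in F(v)$, so $g(v)=z$. By Lemma~\ref{Lem:key}, if $p$ is a menu for $i$ at $v_{-i}$, no deviation gains her more than $\max_a u_i(p_a,a)$.

\textbf{Case 1}: $i=1$. The other agents demand all rooms at $r$. So $r$ is a menu, and agent $1$ gains nothing.

\textbf{Case 2}: $1<i<n$. Let $s\equiv1/(K+n-1)$ and $p\equiv r+((n-1)s,-s,\dots,-s)$. At $p$, everyone demands rooms $3,\dots,n$. Agent $n$ also demands room $2$, and agent $1$ also demands room $1$, because $1-(n-1)s=Ks$. A nonempty group in $N\setminus\{i\}$ that contains exactly $h$ of the agents $1$ and $n$ has at most $n-3+h$ members and demands at least $n-2+h$ rooms. So $p$ is a menu, and agent $i$ gains at most $s\leq1/K$.

\textbf{Case 3}: $i=n$. Let $s\equiv K/(2K+n-2)$, so that $s<1/2$ and $p\equiv r+(1-s,-s,-s/K,\dots,-s/K)$ is a rent division. At $p$, agent $1$ demands all rooms and agents $2,\dots,n-1$ each demand rooms $2,\dots,n$. So $p$ is a menu, and agent $n$ gains at most $\max\{s-1/2,\,s/K\}\leq1/K$.

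Thus $z$ is the outcome of a $1/(1+\rho)$-equilibrium for each $\rho\in R$. If $R$ is unbounded, $z$ is a limit Nash equilibrium outcome.
\end{proof}

\end{document}
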